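\documentclass[11pt]{amsart}

\title{Optimal Growth for Few Sums of Few Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Qb{\overline{\mathbb{Q}}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\col}{col}

\begin{document}

\begin{abstract}
We prove that every finite set $A$ of integers or rationals satisfies
\[
|KA^k|\geq |A|^{k-o(1)}\qquad\text{with}\qquad K=O(k\log^2k),
\]
where $KA^k$ is the set of sums of $K$ products of $k$ elements of $A$. The exponent is optimal, and $K$ is optimal up to the factor $\log^2 k$. The bound of Balog and Roche-Newton needs $K=4^{k-1}$. The estimate holds in every number field of degree $o(\log|A|)$. For arbitrary sets of complex numbers, we show that a power saving could only come from algebraic numbers of bounded height.
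\end{abstract}

\maketitle

\section{Introduction}
For a finite subset $A$ of a ring, let $A^k$ be the set of products of $k$ elements of $A$, and let $KA$ be the set of sums of $K$ elements of $A$. Erd\H{o}s \cite{Er} conjectured that sets of integers satisfy
\[
\max\{|kA|,|A^k|\}\geq|A|^{k-o(1)}.
\]
Following Bourgain and Chang \cite{BC}, P\'alv\"olgyi and Zhelezov \cite{PZ} proved this with $c\log k/\log\log k$ in place of the exponent $k$. Over $\R$ the conjecture was disproved by Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ}, using algebraic numbers of bounded height in fields of degree comparable to $\log|A|$.

The set $kA^k$ contains affine copies of both $kA$ and $A^k$, so the conjecture of Erd\H{o}s predicts that
\begin{equation}\label{eq:conj}
|kA^k|\geq|A|^{k-o(1)}.
\end{equation}
Nothing in \eqref{eq:conj} could be improved. An interval of integers has $|KA^k|\leq K|A|^k$, and a geometric progression has $|KA^k|\leq(k|A|)^K$.

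This is a question about \textit{Minkowski polynomials}, the sets $f(A)=\sum_j a_jA^j$ attached to $f=\sum_ja_jx^j\in\Z[x]$. Lavine \cite{La} showed that every monic $f$ of degree $k\geq2$ admits a power saving $|f(A)|\leq|A|^{k-c}$ over $\R$; see also Roche-Newton, Schildkraut, and Warren \cite{RSW} for $AA+A$. As noted in \cite{La}, a large leading coefficient prevents this, because Balog and Roche-Newton \cite{BR} proved that
\[
|4^{k-1}A^k|\geq|A|^k
\]
for sets of positive reals. Garaev and Konyagin \cite{GK} recently reduced the number of summands at the cost of much longer products. They proved $|KA^N|\gg_k|A|^k$ for $A\subset\C$, with $K=O(k^3\log k)$ and $N=\exp(O(k^2\log^2k))$. For the optimal length $N=k$, we know of no result with fewer than exponentially many summands, even for integers. We show that an almost linear number is enough. Throughout the paper $k\geq2$ and
\[
K=\lceil C_0k\log^2k\rceil,
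\]
where $C_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $C$, depending only on $k$ and $\epsilon$, such that every finite set $A\subset\C$ satisfies
\[
|KA^k|\geq e^{-Cd}|A|^{k-\epsilon},
\]
where $d$ is the degree of the number field $\Q(A)\cap\Qb$. In particular, $|KA^k|\geq|A|^{k-o(1)}$ for $A\subset\Q$.
\end{theorem}

Thus every Minkowski polynomial of degree $k$ with $|a_k|\geq K$ has growth exponent exactly $k$ over $\Z$, over $\Q$, and over each fixed number field. For the polynomials $a_kx^k$, the least positive coefficient with this property lies between $k$ and $O(k\log^2k)$.

Theorem \ref{thm:main} comes from the proof of an inverse theorem, which has no dependence on the degree. Write $\HH(w)$ for the set of algebraic numbers of absolute logarithmic height at most $w$.

\begin{theorem}\label{thm:inverse}
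For every $0<\epsilon<1$ there is a constant $C$, depending only on $k$ and $\epsilon$, such that the following holds. Suppose that $A\subset\C\setminus\{0\}$ is finite, $|A|\geq C$, and $|KA^k|\leq|A|^{k-\epsilon}$. Then there are $t_1,\dots,t_r\in A$, with $r\leq k/\epsilon$, such that at least half of $A$ lies in
\[
t_1\HH(C)+\dots+t_r\HH(C).
\]
Moreover, there is a set $A^*\subset\HH(C)$ with $|A^*|=|A|$ and $|K(A^*)^k|=|KA^k|$.
\end{theorem}

A real set with a power saving would therefore have to resemble the examples of \cite{BSSZ,La}: it would be built from numbers of bounded height, in a field of degree $\gg\log|A|$. We do not rule out such sets, so for this value of $K$ the bound remains open for general $A\subset\R$. We also do not reach the value $K=k$ in \eqref{eq:conj}.

\section{Background}
Our main tool is the product formula, applied to differences and combined with Cauchy--Schwarz over residue classes. This combination goes back to Gallagher's larger sieve \cite{Ga} and to Cilleruelo and C\'ordoba \cite{CC}, and the positivity step is the one in Johnson's bound for codes \cite{Jo}. OpenAI's proof of the weak pinned distance conjecture \cite{OAI} uses it simultaneously at all places of an arbitrary number field, with square grids at the infinite places. We take that framework from there. The new ingredients are a linear form for which the resulting inequality loses nothing to first order, and a descent on the height which treats the case of near equality.

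We recall the facts about heights that we need; see \cite[Chapter 1]{BG}. For a place $v$ of a number field $L$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, and let $\C_v$ be the completed algebraic closure of $L_v$. For a quantity $g$ depending on $v$, put
\[
\av{g}=\sum_v\frac{[L_v:\Q_v]}{[L:\Q]}\,g_v.
\]
The infinite places have total weight $1$. For $x\in L^\times$,
\[
\av{\log|x|}=0\quad\text{and}\quad h(x)=\av{\log^+|x|}=h(1/x).
\]
We set $h(0)=0$. One has $h(xy)\leq h(x)+h(y)$ and $h(x+y)\leq h(x)+h(y)+\log2$. The next lemma follows from \cite[Theorem 1.6.13]{BG}.

\begin{lemma}[Gelfond]\label{lem:gelfond}
Let $w\geq1$, and let $G$ be a nonzero polynomial of degree at most $D$ in $r$ variables with coefficients in $\HH(w)$. Any factor of $G$, scaled so that one coefficient is $1$, has coefficients in $\HH(O_{r,D}(w))$. In particular, if $r=1$ then the roots of $G$ lie in $\HH(O_D(w))$.
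\end{lemma}

The degree of the field enters only through the following count, a weak form of the bound in \cite{LM}.

\begin{theorem}[Loher, Masser]\label{thm:count}
For $w\geq1$, a number field of degree $d$ contains at most $e^{O(dw)}$ elements of $\HH(w)$, with an absolute implied constant.
\end{theorem}

Finally, we need a standard consequence of elimination theory.

\begin{lemma}\label{lem:elim}
Let $w\geq1$, and let $V\subset\mathbb A^r$ be defined by polynomials of degree at most $D$ with coefficients in $\HH(w)$. Let $W$ be an irreducible component of $V$, and suppose that the coordinates $z=(z_1,\dots,z_j)$ form a transcendence basis of $\Qb(W)$. Let $\phi=P/Q\in\Qb(W)$, where $P,Q$ also have degree at most $D$ and coefficients in $\HH(w)$. Then the irreducible polynomial $R_\phi$ with $R_\phi(z,\phi)=0$, suitably scaled, has degree $O_{r,D}(1)$ and coefficients in $\HH(O_{r,D}(w))$.
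\end{lemma}

\begin{proof}
By linear algebra, $O_{r,D}(1)$ of the given polynomials already define $V$. Consider the points $x\in V$ with $Q(x)\neq0$ which are isolated in their fibre of $z\colon V\to\mathbb A^j$, and let $Z$ be the set of their images $(z(x),P(x)/Q(x))$. Chevalley's theorems on fibre dimension and constructibility, applied with the coefficients as parameters, show that $Z$ is a Boolean combination of the zero sets of polynomials from a fixed finite list. This list has integer coefficients and depends only on $r,D$; it is specialized at the coefficients of $V,P,Q$.

The set $Z$ has finite fibres over $\mathbb A^j$, so it is not Zariski dense. Hence it lies in the zero set of the product $G$ of those specialized polynomials which are not identically zero. A generic point of $W$ is isolated in its fibre, so $G(z,\phi)=0$. Thus $R_\phi$ divides $G$, and Lemma \ref{lem:gelfond} applies.
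\end{proof}

\section{Sketch of the Proof}
If $A$ consists of positive integers and $b=\max A$, then the sums $\sum_j b^{k-1-j}X_j$ with digits $X_j\in A$ are all distinct. This is the idea of Shakan's proof \cite{Sh} that $|AA+A|\geq|A|^2$ over the positive integers. These sums are not homogeneous, so we pad them and consider
\[
\Lambda(X)=\sum_{j=0}^{k-1}b^{k-1-j}x_jX_j,
\]
where $x_j$ is a short sum of products of $j$ elements of $A$. We build all the $x_j$ from $O(\log k)$ random elements of $A$. Then, at a typical place, $x_j$ is about as large as the $j$th power of the largest of these elements.

Suppose that $\Lambda(X)=\Lambda(X')$, and let $n$ be the last index at which the digits differ. Put $\lambda=(X_n-X_n')/b$. Up to error terms, we find that $|\lambda|_v\leq1$ at every place. The errors have two sources: a digit may be unusually large, and there may be cancellation in $x_n$. Each source is paid for by a larger gain. If large elements exist, then they also enlarge $x_n$. If cancellation is likely, then $A$ is clustered at $v$, and this makes $X_n-X_n'$ small.

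This gives a dichotomy. If the gains are significant, then the product formula for $\lambda$ bounds the fibres of $\Lambda$, and $|KA^k|\gg_k|A|^k$. Otherwise the errors are negligible as well, and $\lambda$ has much smaller height than the elements of $A$.

In the second case, for most $b\in A$, most of $A$ lies on a few lines in direction $b$ parametrized by numbers of small height. It follows that all of $A$ can be expressed through boundedly many parameters, with coefficients of small height. Specializing the parameters gives a copy of $A$ of small height, and we repeat the argument. The process stops only when the numbers $\lambda$ have bounded height, and a field of small degree does not contain enough of those.

\section{Sets of Large Height}
In this section we prove the dichotomy.

\begin{proposition}\label{prop:key}
For every $\eta>0$ there are $\delta>0$ and $H_0\geq1$, depending only on $k$ and $\eta$, such that the following holds. Let $H\geq H_0$, and let $A\subset\HH(H)\setminus\{0\}$ be a finite nonempty set with $|KA^k|\leq\delta|A|^k$. Then there is $A'\subset A$ with $|A'|\geq|A|/2$ such that, for every $b\in A'$, some $A_b\subset A'$ satisfies
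\[
|A_b|^k\leq|KA^k|\quad\text{and}\quad A'\subset A_b+b\,\HH(\eta H).
\]
\end{proposition}

\begin{remark}
In this section, implied constants without a subscript are absolute. We put $p=1/64$ and let $B\geq2$ be a large absolute integer, fixed in Lemma \ref{lem:loss}; no absolute implied constant depends on $B$. Let $t_0=1/(Bk^3)$, and let $m$ be the least even integer with
\[
m\geq64,\qquad m2^{-m/2}\leq t_0^2,\qquad 25(1-p)^{m-2}\leq1/B.
\]
Then $km^2B\leq K$ if $C_0$ is large. The parameter $0<\gamma<t_0/5$ is small in terms of $k$ and $\eta$, and $H_0=1/\gamma$. Finally, $\delta$ is small in terms of $k$ and $\gamma$. Since $|A|\leq|KA^k|$, we may assume that $|A|\geq2/\gamma^2$.
\end{remark}

\subsection*{Local quantities}
We work in $L=\Q(A)$. The following quantities depend on a place $v$, which we omit from the notation. Let $a,a'$ be independent uniform elements of $A$, and write
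\[
s(x)=\log|x|_v,\qquad F(\tau)=\P(s(a)\leq\tau),\qquad T=\min\{\tau:F(\tau)>1-p\}.
\]
Thus $\P(s(a)\geq T)\geq p$. Put $\psi(x)=(s(x)-T)^+$. Let $\omega=\log(2km^2B)$ if $v$ is infinite, and $\omega=\max_{1\leq i\leq B}\log(1/|i|_v)$ if $v$ is finite.

For $\tau\in\R$, partition $\C_v$ into \textit{$\tau$-cells}. These are the closed balls of radius $e^\tau$ if $v$ is finite, and the half-open squares of the standard grid of side $e^\tau/2$ if $v$ is infinite. A $\tau$-cell has diameter at most $e^\tau$, and a ball of radius $e^\tau$ meets at most $25$ of them. For a random variable $U$, let $\col_\tau(U)$ be the probability that two independent copies of $U$ lie in the same $\tau$-cell. Put
\[
q(\tau)=\col_\tau(a),\qquad I=\{\tau<T:q(\tau)\geq\gamma^2\},\qquad\kappa=\int_Iq(\tau)\,d\tau.
\]
By Cauchy--Schwarz, $F^2\leq25q$. Let $\Gamma(x,y)$ be the measure of the set of $\tau\in I$ for which $x$ and $y$ lie in the same $\tau$-cell. For distinct $x,y$ we have
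\begin{equation}\label{eq:trivial}
s(x-y)\leq T+\psi(x)+\psi(y)+\omega-\Gamma(x,y).
\end{equation}
Indeed, this is the triangle inequality if $\Gamma(x,y)=0$, and otherwise $\Gamma(x,y)\leq T-s(x-y)$.

Since $p|T|\leq\E|s(a)|$ and $\av{|s(x)|}\leq2H$ for $x\in A$, we have $\av{|T|}=O(H)$. Therefore
\begin{equation}\label{eq:sizes}
\begin{gathered}
\av{\psi(x)}=O(H),\qquad\av{\int_{-\infty}^TF}=O(H),\\
\av{|I|}=O(H/\gamma^2),\qquad\av{\omega}=O_k(\gamma H).
\end{gathered}
\end{equation}
For the third bound, note that when $\tau\in I$, the elements $a,a'$ are distinct and share a $\tau$-cell with probability at least $\gamma^2/2$. Hence $\gamma^2|I|/2\leq\E[1_{a\neq a'}(T-s(a-a'))^+]$, and $h(a-a')=O(H)$.

\begin{lemma}\label{lem:cells}
\textup{(i)} If $U_1,U_2$ are independent and finitely supported, and $z\in\C_v$, then
\[
\P(s(U_1+U_2-z)\leq\tau)\ll\sqrt{\col_\tau(U_1)\col_\tau(U_2)}.
\]
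\textup{(ii)} Let $g_1,g_2\in\C_v[x]$ have degree $n\geq1$, with leading coefficients in $\{\pm1,\dots,\pm B\}$. Then
\[
\P\big(s(g_1(a)+g_2(a'))\leq n\tau-\omega\big)\ll nq(\tau).
\]
\end{lemma}

\begin{proof}
In (i), each cell for $U_1$ is compatible with $O(1)$ cells for $U_2$, and vice versa, so Cauchy--Schwarz applies.

For (ii), let $Z'$ be an $(n\tau-\omega)$-cell and fix $z\in Z'$. If $g_i(a)\in Z'$, then $a$ is within $e^\tau$ of a root of $g_i-z$, so it lies in one of at most $25n$ fixed $\tau$-cells. Thus
\[
\P(g_i(a)\in Z')^2\leq25n\sum_{Z}\P(a\in Z,\ g_i(a)\in Z')^2,
\]
where $Z$ runs over the $\tau$-cells. Summing over $Z'$ gives $\col_{n\tau-\omega}(g_i(a))\leq25nq(\tau)$. Now apply (i).
\end{proof}

\subsection*{The linear form}
Let $b,a_1,\dots,a_m\in A$; we call these elements the \textit{pins}. Put $x_0=1$, and for $1\leq n<k$ put
\[
x_n=\sum_{r=1}^m\ \sum_{i\in\{r\}\cup\{3,\dots,m\}}c^{(n)}_{r,i}\,a_r^{n-1}a_i,\qquad c^{(n)}_{r,i}\in\{1,\dots,B\}.
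\]
For a tuple $X=(X_0,\dots,X_{k-1})$ of elements of $A$, let $\Lambda(X)=\sum_jb^{k-1-j}x_jX_j$. This is a sum of a fixed number, at most $km^2B$, of elements of $A^k$. Hence $\Lambda$ takes at most $|KA^k|$ values.

At each place, define
\begin{gather*}
S=\max_rs(a_r),\qquad\Delta^+=(S-T)^+,\qquad\Delta^-=(T-S)^+,\\
\sigma=(S-s(b))^+,\qquad\theta=1_{s(b)\geq T},\qquad D_n=(nS-\omega-s(x_n))^+\in[0,\infty].
\end{gather*}
Here $D_n$ measures the cancellation in $x_n$. For each $n$, we choose the coefficients $c^{(n)}$ to minimize $\av{\min(\sigma,D_n)}$. The \textit{loss} of the pins is then
\[
\LL=\av{\Delta^-+2\omega}+\max_{1\leq n<k}\av{\min(\sigma,D_n)}.
\]
Finally, for $i\geq0$ let $\psi_i(x)=\min(\sigma,(s(x)-T-i\sigma)^+)$. Note that $\sum_i\psi_i(x)\leq\psi(x)$.

\begin{lemma}\label{lem:local}
Suppose that $X\neq X'$ and $\Lambda(X)=\Lambda(X')$. Let $n$ be the largest index with $X_n\neq X_n'$, and put $\lambda=(X_n-X_n')/b$. Then $n\geq1$, and at every place
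\[
s(\lambda)\leq\nu+\Delta^-+2\omega+\min(\sigma,D_n)-\max\{\Delta^+,\theta\,\Gamma(X_n,X_n')\},
\]
where
\[
\nu=\psi(X_n)+\psi(X_n')+\sum_{i=0}^{n-1}\big(\psi_i(X_{n-1-i})+\psi_i(X'_{n-1-i})\big).
\]
\end{lemma}

\begin{proof}
We have $n\geq1$ because $b^{k-1}x_0\neq0$. If $\theta=1$, then \eqref{eq:trivial} gives $s(\lambda)\leq\nu+\omega-\Gamma(X_n,X_n')$. It remains to prove the bound with $\Delta^+$ in place of the maximum. Since $-s(b)\leq\sigma-S$, \eqref{eq:trivial} also gives
\begin{equation}\label{eq:first}
s(\lambda)\leq T-S+\psi(X_n)+\psi(X_n')+\omega+\sigma.
\end{equation}
As $T-S=\Delta^--\Delta^+$, this suffices when $\sigma=0$. If $\sigma>0$, then $s(b)=S-\sigma$, and we use the identity
\[
x_n\lambda=-\sum_{i=0}^{n-1}b^ix_{n-1-i}(X_{n-1-i}-X'_{n-1-i}).
\]
Let $\mu$ be the largest of the numbers $(s(X_{n-1-i})-T-i\sigma)^+$ and $(s(X'_{n-1-i})-T-i\sigma)^+$ for $0\leq i<n$. The triangle inequality gives $s(x_n\lambda)\leq(n-1)S+T+\mu+\omega$, and so
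\begin{equation}\label{eq:second}
s(\lambda)\leq T-S+2\omega+D_n+\mu.
\end{equation}
Take the smaller of \eqref{eq:first} and \eqref{eq:second}. We have $\min(\sigma,D_n+\mu)\leq\min(\sigma,D_n)+\min(\sigma,\mu)$, and $\min(\sigma,\mu)$ is one of the terms of the sum in $\nu$.
\end{proof}

Now choose the pins independently and uniformly from $A$, and define the \textit{gain}
\[
\Sigma=\E\av{\Delta^+}+\av{\kappa}.
\]

\begin{lemma}\label{lem:loss}
If $B$ is a sufficiently large absolute constant, then $\E\LL\leq\frac p4\Sigma+O_k(\gamma H)$.
\end{lemma}

\begin{proof}
For $\tau<T$ we have $F(\tau)\leq1-p$. Also $F^2\leq25q$ on $I$, and $F^2\leq5\gamma F$ on $(-\infty,T)\setminus I$. Hence
\begin{equation}\label{eq:minus}
\E\Delta^-=\int_{-\infty}^TF^m\leq\frac{\kappa}{B}+5\gamma\int_{-\infty}^TF.
\end{equation}

To bound the cancellation, we compare the optimal coefficients with independent uniform ones. Write $\P_c$ for probability over these, with the pins fixed. Let
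\[
\chi_n(\tau)=1_{\tau<S}\,\P_c\big(s(x_n)<(n-1)S+\tau-\omega\big).
\]
The average of $\min(\sigma,D_n)$ over the coefficients is $\int_{s(b)}^\infty\chi_n(\tau)\,d\tau$. We need two estimates for $\chi_n$.

First, let $r$ be an index with $s(a_r)=S$. Once the other coefficients are fixed, at most one value of $c^{(n)}_{r,r}$ gives $s(x_n)<nS-\omega$. Varying instead the coefficients $c^{(n)}_{r,i}$ with $i\geq3$, we get
\begin{equation}\label{eq:chi1}
\begin{gathered}
\chi_n(\tau)\leq\min\{1/B,\rho(\tau)\},\\
\text{where}\quad\rho(\tau)=\sup_{z\in\C_v}\P_c\Big(s\Big(\sum_{i=3}^mc_ia_i-z\Big)\leq\tau-\omega\Big).
\end{gathered}
\end{equation}
The function $\rho$ does not depend on $n$. Split $\{3,\dots,m\}$ into two equal halves $J_1,J_2$. By Lemma \ref{lem:cells}(i),
\[
\rho(\tau)\ll\sum_{l=1,2}\P_{c,c'}\Big(s\Big(\sum_{i\in J_l}(c_i-c_i')a_i\Big)\leq\tau-\omega\Big),
\]
where $c'$ is an independent copy of $c$. Except with probability $O(m2^{-m/2})$, at least two of the $c_i-c_i'$ with $i\in J_l$ are nonzero. In that case we apply Lemma \ref{lem:cells}(ii), in degree $1$, to the two corresponding pins. This gives
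\begin{equation}\label{eq:rho}
\E\rho(\tau)\ll q(\tau)+t_0^2.
\end{equation}

Second, if the coefficients and $a_3,\dots,a_m$ are fixed, then $x_n=g_1(a_1)+g_2(a_2)$ with $g_1,g_2$ as in Lemma \ref{lem:cells}(ii). If $u>0$ and $2n\Delta^+\leq u$, then $(n-1)S+T-u\leq n(T-u/2n)$. Therefore
\begin{equation}\label{eq:chi2}
\E\chi_n(T-u)\leq\P(2n\Delta^+>u)+O\big(nq(T-u/2n)\big).
\end{equation}

We now split $\int_{s(b)}^\infty\chi_n$ into three ranges. Recall that $b$ is independent of the $a_r$, and that $\P(s(b)<\tau)\leq F(\tau)$.

\textit{The range $\tau\geq T$.} By \eqref{eq:chi1}, this contributes at most $\Delta^+/B$ for every $n$.

\textit{The range $\tau<T$, $F(\tau)\geq t_0$.} Here $q\geq t_0^2/25$, so $\tau\in I$, and \eqref{eq:rho} gives $\E\rho\ll q$. For every $n$, the contribution is at most the integral of $1_{s(b)<\tau}\min\{1/B,\rho\}$ over this range. Its expectation is
\[
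\ll\int_IF\min\{1/B,q\}\ll\int_I\sqrt q\,\sqrt{q/B}=B^{-1/2}\kappa.
\]

\textit{The range $F(\tau)<t_0$.} Here we can afford to sum over $n$. We use \eqref{eq:chi2}, substitute $u=2nu'$ in its second term, and use that $F$ is nondecreasing. The expected contribution for a given $n$ is
\[
\ll nt_0\,\E\Delta^++n^2\int_{-\infty}^T\min\{t_0,F\}\,q\leq n^2t_0(\E\Delta^++\kappa)+n^2\gamma^2\int_{-\infty}^TF.
\]

Add these three bounds and \eqref{eq:minus}, and sum over the places. By \eqref{eq:sizes} and $k^3t_0=1/B$, we obtain $\E\LL\leq O(B^{-1/2})\Sigma+O_k(\gamma H)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\Psi=\E\av{\psi(a)}$. For $\tau\geq T$ we have $1-F(\tau)<p$. Since $m\geq1/p$,
\[
\E\Delta^+=\int_T^\infty(1-F^m)\geq\frac1{2p}\int_T^\infty(1-F)=32\,\E\psi(a).
\]
Thus $\E\av{\Delta^+}\geq32\Psi$. We first show that
\begin{equation}\label{eq:small}
\Sigma=O_k(\gamma H).
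\end{equation}

For given pins, put
\[
G(x,y)=\av{\theta\,\Gamma(x,y)},\qquad\alpha(x)=\E_aG(x,a),\qquad\bar\alpha=\E_a\alpha(a)=\av{\theta\kappa}.
\]
The kernel $G$ is positive semidefinite, and $0\leq G\ll H/\gamma^2$ by \eqref{eq:sizes}. The average of $\bar\alpha$ over the pins is at least $p\av\kappa$. By Lemma \ref{lem:loss} and averaging, we can therefore fix pins with
\begin{equation}\label{eq:pins}
\LL+4\Psi-\tfrac12\av{\Delta^+}-\tfrac12\bar\alpha\leq-\tfrac p4\Sigma+O_k(\gamma H).
\end{equation}

The function $4\av{\psi(x)}-\alpha(x)$ is $O(H/\gamma^2)$ on $A$. Hence, for a proportion $\gg\gamma^3$ of the elements $x\in A$,
\begin{equation}\label{eq:class}
4\av{\psi(x)}-\alpha(x)\leq4\Psi-\bar\alpha+\gamma H.
\end{equation}
Among these elements, choose a set $A_1$ with $|A_1|\gg_k\gamma^{k+3}|A|$ on which each of $\av{\psi},\av{\psi_0},\dots,\av{\psi_{k-2}}$ varies by at most $\gamma H$. Let $x^*$ minimize $\alpha$ on $A_1$. Since $\sum_i\psi_i\leq\psi$, any two tuples with entries in $A_1$ have
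\begin{equation}\label{eq:nu}
\av\nu\leq4\av{\psi(x^*)}+2k\gamma H
\end{equation}
in Lemma \ref{lem:local}.

Let $M=\lceil\gamma^{-3}\rceil$. If $\delta$ is small enough, then $|A_1|^k>M^k|KA^k|$, so more than $M^k$ tuples with entries in $A_1$ share a value of $\Lambda$. Hence there are an index $n$ and $M$ of these tuples which agree at all indices above $n$ and have distinct $n$th entries $y_1,\dots,y_M$. Positivity of $G$ gives
\[
\frac1{M^2}\sum_{i,j}G(y_i,y_j)\geq\frac2M\sum_i\alpha(y_i)-\bar\alpha\geq2\alpha(x^*)-\bar\alpha.
\]
The diagonal terms contribute $O(\gamma H)$ to the left side. So for some $i\neq j$ we have $G(y_i,y_j)\geq2\alpha(x^*)-\bar\alpha-O(\gamma H)$.

Apply Lemma \ref{lem:local} to the two corresponding tuples, replace the maximum by the average of its two terms, and sum over the places. The product formula for $\lambda$, together with \eqref{eq:nu}, \eqref{eq:class}, and \eqref{eq:pins}, gives
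\begin{align*}
0&\leq\av\nu+\LL-\tfrac12\av{\Delta^+}-\tfrac12G(y_i,y_j)\\
&\leq4\av{\psi(x^*)}-\alpha(x^*)+\tfrac12\bar\alpha+\LL-\tfrac12\av{\Delta^+}+O_k(\gamma H)\\
&\leq-\tfrac p4\Sigma+O_k(\gamma H).
\end{align*}
This proves \eqref{eq:small}.

We now choose the pins afresh. By \eqref{eq:small} and Lemma \ref{lem:loss}, both $\Psi$ and $\E\LL$ are $O_k(\gamma H)$. Let $A'$ be the set of $x\in A$ with
\[
\av{\psi(x)}+\E[\LL\mid b=x]\leq2(\Psi+\E\LL).
\]
By Markov's inequality, $|A'|\geq|A|/2$. Given $b\in A'$, choose $a_1,\dots,a_m$ so that $\LL=O_k(\gamma H)$. If two distinct tuples with entries in $A'$ have the same value of $\Lambda$, then Lemma \ref{lem:local} gives
\[
h(\lambda)=\av{s(\lambda)^+}\leq\av\nu+\LL=O_k(\gamma H).
\]
For small $\gamma$, this is at most $\eta H$.

Let $A_b$ be a maximal subset of $A'$ in which distinct elements $x,y$ satisfy $h((x-y)/b)>\eta H$. Then $\Lambda$ is injective on tuples with entries in $A_b$, so $|A_b|^k\leq|KA^k|$. By maximality, $A'\subset A_b+b\,\HH(\eta H)$.
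\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:inverse}}
\begin{remark}
Fix $0<\epsilon<1$. From now on, implied constants may depend on $k$ and $\epsilon$. We consider sets $A\subset\C\setminus\{0\}$ whose size $N$ is sufficiently large in terms of $k$ and $\epsilon$, and which satisfy
\begin{equation}\label{eq:hyp}
|KA^k|\leq N^{k-\epsilon}.
\end{equation}
\end{remark}

Call $A$ \textit{$w$-ruled} if there is $A'\subset A$ with $|A'|\geq N/2$ such that, for every $b\in A'$, some $A_b\subset A'$ satisfies
\[
|A_b|\leq N^{1-\epsilon/k}\quad\text{and}\quad A'\subset A_b+b\,\HH(w).
\]
We first show, by an argument of Sylvester--Gallai type, that a ruled set depends on few parameters.

\begin{lemma}\label{lem:span}
Suppose that $A$ satisfies \eqref{eq:hyp} and is $w$-ruled, where $w\geq1$.

\textup{(i)} There are $t_1,\dots,t_r\in A$, with $r\leq k/\epsilon$, such that
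\[
A'\subset t_1\HH(14w)+\dots+t_r\HH(14w).
\]

\textup{(ii)} There is a tuple $t$ of at most $k/\epsilon+k$ complex numbers such that every $a\in A$ equals $P_a(t)/Q_a(t)$. Here $P_a,Q_a$ are polynomials of degree at most $2$ with coefficients in $\HH(29w)$, and $Q_a(t)\neq0$.
\end{lemma}

\begin{proof}
Let $l=\lfloor k/\epsilon\rfloor+1$. If (i) fails, we can choose $t_1,\dots,t_l\in A'$ with $t_i\notin\sum_{j<i}t_j\HH(14w)$ for each $i$. For each $i$, partition $A'$ into at most $N^{1-\epsilon/k}$ parts, each contained in a translate of $t_i\HH(w)$. Whenever a part has fewer than $N^{\epsilon/k}/2l$ elements left, delete those elements from $A'$. Fewer than $N/2$ elements are deleted in total, so a nonempty set $A''$ remains.

For each $y\in A''$ and each $i$, there are at least $N^{\epsilon/k}/2l$ values $\lambda\in\HH(3w)$ with $y+\lambda t_i\in A''$. Starting from a fixed $y$, we obtain at least $(N^{\epsilon/k}/2l)^l>N$ sequences $(\lambda_1,\dots,\lambda_l)$ with $y+\sum_i\lambda_it_i\in A''$. Two of them give the same element. This yields a nontrivial linear relation among the $t_i$ with coefficients in $\HH(7w)$. Dividing by the last nonzero coefficient contradicts the choice of the $t_i$.

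For (ii), take a longest sequence $u_1,\dots,u_j\in A$ for which the form $\sum_iu_iy_i$ is injective on tuples with entries $y_i\in A'$. We have $j<k$, because $|kA^2|\leq|KA^k|<|A'|^k$. Given $a\in A$, the form $\sum_iu_iy_i+ay$ is not injective, and a collision must have $y\neq y'$. Hence
\[
a=\frac{\sum_iu_i(y_i'-y_i)}{y-y'}
\]
with $y,y',y_i,y_i'\in A'$. Substitute the expressions from (i), and take $t=(t_1,\dots,t_r,u_1,\dots,u_j)$.
\end{proof}

Next we specialize the parameters. Their new heights must be small, but still large enough that no new relations of small height appear.

\begin{lemma}\label{lem:spec}
Let $w\geq1$ and $t\in\C^r$, and let $A\subset\C\setminus\{0\}$ be finite. Suppose that every $a\in A$ equals $P_a(t)/Q_a(t)$, where $P_a,Q_a$ have degree at most $2$ and coefficients in $\HH(w)$, and $Q_a(t)\neq0$. Then there is a bijection $a\mapsto a^*$ onto a set $A^*\subset\HH(O_r(w))\setminus\{0\}$ such that $|K(A^*)^k|=|KA^k|$ and, for $x,y,b\in A$,
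\begin{equation}\label{eq:pull}
h\Big(\frac{x^*-y^*}{b^*}\Big)\leq w\quad\Longrightarrow\quad\frac{x-y}{b}=\frac{x^*-y^*}{b^*}.
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may also depend on $r$. Replace each $a\in A$ by the rational function $P_a/Q_a$. Do this in the expressions $a$ and $(x-y)/b$, and in all differences of two sums of $K$ products of $k$ elements. Write each result as a single fraction, without cancelling, and let $\mathcal F$ be the finite set of all numerators and denominators. These have degree $O(1)$ and coefficients in $\HH(O(w))$, and no denominator vanishes at $t$.

Let $V$ be the common zero set of those members of $\mathcal F$ which vanish at $t$, and let $W$ be an irreducible component of $V$ over $\Qb$ with $t\in W(\C)$. Let $W^\circ\subset W$ be the dense open set on which no other member of $\mathcal F$ vanishes. For any $t^*\in W^\circ$, the map $a\mapsto a^*=P_a(t^*)/Q_a(t^*)$ is injective, omits $0$, and preserves $|KA^k|$. It remains to choose $t^*$.

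Reorder the coordinates so that $z=(z_1,\dots,z_j)$ is a transcendence basis of $\Qb(W)$. Let $\Phi\subset\Qb(W)$ consist of the $r$ coordinates and the functions given by the expressions $(x-y)/b$. For $\phi\in\Phi$, let $R_\phi(z,Y)$ be the polynomial from Lemma \ref{lem:elim}. If $j=0$, that lemma bounds the heights of the coordinates of $t$, and we take $t^*=t$. So assume $j\geq1$.

Let $U$ be a positive integer, to be chosen. We pick $j$-tuples $\zeta,\xi$ of roots of unity and put $z^*=\zeta+2^U\xi$, subject to the following conditions.
\begin{enumerate}
\item The point $z^*$ lies below some point $t^*\in W^\circ$.
\item For each $\phi\in\Phi$, the polynomial $R_\phi(z^*,Y)$ is nonzero.
\item For each nonconstant $\phi\in\Phi$, the polynomials $R_\phi(\zeta,Y)$ and $R_\phi(\zeta+\xi,Y)$ have no common root.
\end{enumerate}
Each condition holds on a dense open set of pairs $(\zeta,\xi)$. For (3), note that $R_\phi$ involves both $Y$ and some $z_i$. So $R_\phi(z,Y)$ and $R_\phi(z',Y)$ are non-proportional irreducible polynomials in the variables $z,z',Y$, and their resultant in $Y$ is nonzero. Tuples of roots of unity are Zariski dense, so all the conditions can be met.

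Let $\phi\in\Phi$ be nonconstant. By (3), the polynomial $u\mapsto R_\phi(\zeta+u\xi,\phi(t^*))$ is nonzero, and $2^U$ is one of its roots. Lemma \ref{lem:gelfond} gives
\[
U\leq C_1\big(w+h(\phi(t^*))\big),
\]
where $C_1=O(1)$ does not depend on $U$. Take $U=\lfloor2C_1w\rfloor+1$. Then $h(\phi(t^*))>w$. A constant $\phi$ takes the same value at $t$ and $t^*$, so \eqref{eq:pull} follows. Finally, by (2) and Lemma \ref{lem:gelfond}, the coordinates of $t^*$ have height $O(w+U)=O(w)$, and hence so does each $a^*$.
\end{proof}

\begin{proposition}\label{prop:ruled}
There is $w_0\geq1$, depending only on $k$ and $\epsilon$, such that every sufficiently large $A\subset\C\setminus\{0\}$ satisfying \eqref{eq:hyp} is $w_0$-ruled.
\end{proposition}

\begin{proof}
Suppose that $A$ is $w$-ruled, with $w\geq1$. Lemmas \ref{lem:span}(ii) and \ref{lem:spec} give a set $A^*\subset\HH(C_2w)\setminus\{0\}$ of size $N$ satisfying \eqref{eq:hyp} and \eqref{eq:pull}. Here $C_2\geq1$ depends only on $k$ and $\epsilon$.

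Let $\delta$ and $w_0=H_0$ be given by Proposition \ref{prop:key} with $\eta=1/(2C_2)$. We may assume that $N^{-\epsilon}\leq\delta$. If $w\geq w_0$, then that proposition, with $H=C_2w$, shows that $A^*$ is $(w/2)$-ruled. By \eqref{eq:pull}, $A$ is $(w/2)$-ruled as well. This step does not change $A$, so it can be repeated any number of times.

A set of algebraic numbers is $w$-ruled for all large $w$: take $A'=A$ and let $A_b$ be a single point. So the proposition holds for $A\subset\Qb$. For general $A$, apply Lemma \ref{lem:spec} with $w=w_0$ and with $t$ the list of all elements of $A$. The resulting set $A^*\subset\Qb$ satisfies \eqref{eq:hyp}, so it is $w_0$-ruled. By \eqref{eq:pull}, so is $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
By Proposition \ref{prop:ruled}, $A$ is $w_0$-ruled. The first assertion is Lemma \ref{lem:span}(i). The second follows from Lemmas \ref{lem:span}(ii) and \ref{lem:spec}.
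\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After enlarging $C$, we may assume that $0<\epsilon<1$, that $0\notin A$, and that $N=|A|$ is large. If \eqref{eq:hyp} fails, there is nothing to prove. Otherwise $A$ is $w_0$-ruled, so for some $x,b\in A$ the set $x+b\,\HH(w_0)$ contains at least $N^{\epsilon/k}/2$ elements $y\in A$. The numbers $(y-x)/b$ are distinct elements of $\Q(A)\cap\Qb$ of height at most $w_0$. Theorem \ref{thm:count} now gives $N\leq e^{O(d)}$. Hence $e^{-Cd}N^{k-\epsilon}\leq1\leq|KA^k|$ when $C$ is large enough.
\end{proof}

\end{document}
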